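\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{\bf A short proof of the existence of ground states\\
for the mean curvature operator in Minkowski space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short and elementary proof of Azzollini's theorem on radial
ground states for the mean curvature operator in Minkowski space. A
differential inequality for the energy replaces the variational part
of the original proof, and one hypothesis turns out to be superfluous.
\end{abstract}

\section*{Introduction}

This note is concerned with the problem
\begin{equation}\label{eq}
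\left\{
\begin{array}{ll}
\nabla\cdot\left[\dfrac{\nabla u}{\sqrt{1-|\nabla u|^2}}\right]+f(u)=0
   &\text{in }\R^N,\\[3mm]
u>0&\text{in }\R^N,\\
u(x)\to0&\text{as }|x|\to\infty,
\end{array}
\right.
\end{equation}
with $N\ge2$, whose solutions are called ground states.

For the Dirichlet problem in a ball we refer to \cite{BJT}, and for
pure powers in $\R^N$ to \cite{A2,BDD}. For nonlinearities modelled on
$-\lambda u+u^q$, problem \eqref{eq} was solved by Azzollini \cite{A}.
Later, Mederski and Pomponio \cite{MP} found nontrivial radial
solutions by truncating the operator and applying a mountain pass
argument, and Byeon, Ikoma, Malchiodi and Mari \cite{BIMM} found
positive ones by means of a nonsmooth monotonicity trick. These two
papers allow merely continuous nonlinearities, but require $N\ge3$ and
a power-type control of $f$ at the origin.

For a radial function $u=u(r)$, put $p=-u'/\sqrt{1-(u')^2}$ and
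$\psi(t)=t/\sqrt{1+t^2}$. The radial solution with height $\xi$ at the
origin is then described by
\begin{equation}\label{cauchy}
\left\{
\begin{array}{ll}
u'=-\psi(p),& u(0)=\xi,\\[1mm]
p'=f(u)-\dfrac{N-1}{r}\,p,\qquad& p(0)=0.
\end{array}
\right.
\end{equation}
Like \cite{A}, we follow the shooting scheme of Berestycki, Lions and
Peletier \cite{BLP}. The heights that are too low and those that are
too high form two disjoint, nonempty, open subsets of an interval, so
some height belongs to neither. The main difficulty is to find a height
that is too high, that is, a solution which changes sign.

With $F(s):=\int_0^sf(t)\,dt$, the hypotheses of \cite{A} read as
follows:
\begin{enumerate}
\item[({\bf f1})] $f(0)=0$;
\item[({\bf f2})] $f$ is locally Lipschitz on $[0,+\infty)$;
\item[({\bf f3})] $\alpha:=\inf\{s>0\mid f(s)\ge0\}$ exists and is positive;
\item[({\bf f4})] if $N\ge3$, then $\lim_{s\to\alpha^+}f(s)/(s-\alpha)>0$;
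\item[({\bf f5})] $F$ is positive at some point of $(0,+\infty)$;
\item[({\bf f6})] $f>0$ on $(\alpha,\xi_0]$, where
$\xi_0:=\inf\{s>0\mid F(s)>0\}$.
\end{enumerate}
We prove the main theorem of \cite{A} without using ({\bf f4}).

\begin{theorem}\label{main}
Let $N\ge2$ and let $f$ satisfy {\rm({\bf f1})}, {\rm({\bf f2})},
{\rm({\bf f3})}, {\rm({\bf f5})} and {\rm({\bf f6})}. Then \eqref{eq}
has a radial solution $u\in C^2(\R^N)$, with $-1<u'(r)<0$ for all
$r>0$.
\end{theorem}

\begin{remark}
The theorem applies to $f(s)=-\lambda s+s^q$ for all $\lambda>0$ and
$q>1$. It also applies, in every dimension $N\ge 2$, to
$f(s)=-s\sin s\,|\sin s|^{q-1}$ with $q>1$, an example which \cite{A}
covers only for $N=2$.
\end{remark}

\begin{remark}
In \cite{A}, a solution reaching zero is obtained by minimizing a
nonsmooth functional on a large ball. This calls for Szulkin's
critical point theory, an existence theorem for an auxiliary boundary
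value problem, and a regularity argument of Brezis and Mawhin. Here all
of this is replaced by inequality \eqref{eq:log} below. Moreover,
\cite{A} must exclude solutions that decrease to $\alpha$, which takes
one argument for $N=2$ and another, based on ({\bf f4}), for $N\ge3$.
Here a height counts as too low as soon as the energy becomes negative,
so there is nothing to exclude. Besides calculus, we use only the
contraction principle and uniqueness for Lipschitz differential
equations.
\end{remark}

\begin{remark}
The ideas behind these two changes are classical for other operators.
That a solution overshoots if it stays high until the friction
$(N-1)/r$ has become small is Coleman's argument for the Laplacian
\cite{C}. For shooting proofs based on the energy in the quasilinear
setting, see Franchi, Lanconelli and Serrin \cite{FLS}. The closest in
method is the work of Gazzola, Serrin and Tang \cite{GST} on the
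$m$-Laplacian, to which we owe the use of negative energy as an open
condition and the idea of bounding the radius at which a nonnegative
solution crosses a given level. Our contribution is the observation
that, for the Minkowski operator, the momentum $p$ is dominated by the
energy plus a constant. Such a bound then follows from one integration,
and $|u'|<1$ makes it incompatible with large heights.
\end{remark}

\section{Proof of the existence theorem}

We set $f=0$ on $(-\infty,0)$, so that $f$ is locally Lipschitz on $\R$
by ({\bf f1}) and ({\bf f2}). Let $\beta$ be the first zero of $f$ to
the right of $\xi_0$, with $\beta=+\infty$ if there is none. By
({\bf f3}), ({\bf f5}) and ({\bf f6}) we have $0<\alpha<\xi_0<\beta$
and $F(\xi_0)=0$, while $f<0$ on $(0,\alpha)$ and $f>0$ on
$I:=(\alpha,\beta)$. Hence
\begin{equation}\label{eq:F}
F<0\ \text{ on }(0,\xi_0),\qquad F>0\ \text{ on }(\xi_0,\beta),\qquad
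F\ge F(\alpha)\ \text{ on }[0,\beta).
\end{equation}

We first check that \eqref{cauchy} is globally well posed. Its integral
form is
\begin{equation}\label{eq:fixed}
p(r)=\int_0^r\Big(\frac tr\Big)^{N-1}f(u(t))\,dt,\qquad
u(r)=\xi-\int_0^r\psi(p(t))\,dt.
\end{equation}
Substituting the first formula in the second gives a fixed point
equation $u=\Gamma_\xi u$. Let $R>|\xi|$, and let $L>0$ be a Lipschitz
constant for $f$ on $[-2R,2R]$. Since $|\psi|<1$, the map $\Gamma_\xi$
sends $C([0,R])$ into its closed subset $X=\{u\mid |u|\le2R\}$. Since
$\psi$ is $1$-Lipschitz, for $u,v\in X$ we have
\[
|\Gamma_\xi u-\Gamma_\xi v|(r)\le L\int_0^r\!\!\int_0^s|u-v|\,dt\,ds.
\]
So $\Gamma_\xi$ is a contraction of $X$, of ratio $1/2$, in the usual
weighted norm $\|u\|=\max_{[0,R]}e^{-\sqrt{2L}\,r}|u(r)|$, and the
fixed points satisfy $\|u_\xi-u_\eta\|\le2|\xi-\eta|$. As $R$ is
arbitrary, \eqref{cauchy} has a unique solution $(u,p)=(u_\xi,p_\xi)$
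on $[0,+\infty)$, and both components depend continuously on $\xi$,
uniformly on bounded intervals.

As $r\to0$ we have $p(r)/r\to f(\xi)/N$ by \eqref{eq:fixed}, and then
$p'(r)\to f(\xi)/N$ by \eqref{cauchy}. Thus $u\in C^2([0,+\infty))$,
$u'(0)=0$, $|u'|<1$, and $u(|x|)$ is a $C^2$ solution of the equation
in \eqref{eq}. Moreover, if $\xi\in I$, then $p(r)>0$ for small $r>0$.
We denote by $(0,T)$, with $T=T(\xi)\le+\infty$, the largest interval
of this form on which $p>0$, or equivalently $u'<0$.

By \eqref{cauchy}, the energy $E:=\sqrt{1+p^2}-1+F(u)$ satisfies
\begin{equation}\label{eq:E}
E\ge F(u),\qquad E'=\frac{N-1}{r}\,p\,u'\le0 .
\end{equation}
The two sets of heights to be avoided are
\begin{align*}
I_+&:=\{\xi\in I\mid \text{for some $r\ge0$, $u>0$ on $[0,r]$ and $E(r)<0$}\},\\
I_-&:=\{\xi\in I\mid \text{for some $r>0$, $u(r)<0$}\}.
\end{align*}

\begin{lemma}\label{le:lim}
If $\xi\in I\setminus I_-$, there is $l\in[0,\alpha]$ such that
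$u(r)\to l$, $p(r)\to0$ and $E(r)\to F(l)$ as $r\to T^-$.
\end{lemma}

\begin{proof}
On $(0,T)$ the function $u$ is nonnegative and decreasing, so it tends
to some $l\in[0,\xi)$. If $T<+\infty$, then $p(T)=0$ and
$f(l)=p'(T)\le0$.

If $T=+\infty$, then $E$ has a finite limit by \eqref{eq:E}. Hence so
does $\sqrt{1+p^2}$, and so does the positive function $p$. The limit
of $p$ is $0$, because $u'=-\psi(p)$ and $u$ is bounded. Then
$p'\to f(l)$ by \eqref{cauchy}, and $f(l)=0$ because $p$ is bounded.

In both cases $p\to0$, so $E\to F(l)$; and $f(l)\le0$ with $l<\beta$,
so $l\le\alpha$.
\end{proof}

\begin{theorem}\label{th:plus}
The set $I_+$ contains $(\alpha,\xi_0)$.
\end{theorem}

\begin{proof}
For these heights $E(0)=F(\xi)<0$.
\end{proof}

\begin{theorem}\label{th:minus}
Some $\xi\in I$ belongs to $I_-$.
\end{theorem}

\begin{proof}
Put $c:=1-F(\alpha)>1$, fix $\gamma\in(\xi_0,\beta)$, and choose $R>0$
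so large that
\begin{equation}\label{eq:R}
\frac{(N-1)\gamma}{R}<\log\frac{F(\gamma)+c}{c}.
\end{equation}
There is $\xi\in I$ such that $u_\xi>\gamma$ on $[0,R]$. Indeed, if
$\beta=+\infty$ we may take $\xi=\gamma+R$, since $|u'|<1$. If
$\beta<+\infty$ we may take any $\xi\in I$ close enough to $\beta$,
since $u_\beta\equiv\beta$.

Suppose that this $\xi$ is not in $I_-$. By Lemma \ref{le:lim}, $u$
decreases on $(0,T)$ from $\xi$ to $l\in[0,\alpha]$. So
$u(\rho)=\gamma$ for some $\rho<T$, and necessarily $\rho>R$. On
$(\rho,T)$ we have $u'<0$ and, by \eqref{eq:F},
$E+c\ge\sqrt{1+p^2}>p>0$. Therefore \eqref{eq:E} gives
\begin{equation}\label{eq:log}
-\big(\log(E+c)\big)'=\frac{N-1}{r}\,\frac{p}{E+c}\,(-u')
\le\frac{N-1}{R}\,(-u').
\end{equation}
We integrate over $(\rho,T)$. Since $E(\rho)\ge F(\gamma)$ and
$1\le F(l)+c\le c$, we obtain
\[
\log\frac{F(\gamma)+c}{c}\le\log\frac{E(\rho)+c}{F(l)+c}
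\le\frac{(N-1)(\gamma-l)}{R}\le\frac{(N-1)\gamma}{R},
\]
which contradicts \eqref{eq:R}.
\end{proof}

\begin{theorem}\label{th:open}
The sets $I_+$ and $I_-$ are open and have no point in common.
\end{theorem}

\begin{proof}
For fixed $r$, the strict inequalities defining either set persist
under small changes of $\xi$, by continuous dependence. Now let
$\xi\in I_+$, with $r$ as in the definition. For $s\ge r$,
\eqref{eq:E} gives $F(u(s))\le E(s)\le E(r)<0=F(0)$. Hence $u$ never
vanishes, and $\xi\notin I_-$.
\end{proof}

We can now prove Theorem \ref{main}. Since $I$ is connected, Theorems
\ref{th:plus}, \ref{th:minus} and \ref{th:open} provide a height
$\xi\in I$ outside $I_+\cup I_-$. By Lemma \ref{le:lim}, $u$ decreases
strictly on $[0,T)$ to some $l\in[0,\alpha]$, and in particular it is
positive there. As $\xi\notin I_+$, we have $E\ge0$ on $[0,T)$. Thus
$F(l)\ge0$, and $l=0$ by \eqref{eq:F}.

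If $T$ were finite, we would have $u(T)=p(T)=0$. For $r>0$ the system
in \eqref{cauchy} is locally Lipschitz and admits the zero solution, so
uniqueness would give $u\equiv0$ on $(0,T]$, which is false. Therefore
$T=+\infty$, and $u(|x|)$ is the required ground state.\hfill$\square$

\begin{thebibliography}{99}

\bibitem{A}
A. Azzollini, {\it Ground state solution for a problem with mean
curvature operator in Minkowski space}, J. Funct. Anal. {\bf 266}
(2014), 2086--2095; arXiv:1305.0704.

\bibitem{A2}
A. Azzollini, {\it On a prescribed mean curvature equation in
Lorentz--Minkowski space}, J. Math. Pures Appl. {\bf 106} (2016),
1122--1140.

\bibitem{BJT}
C. Bereanu, P. Jebelean, P.J. Torres, {\it Positive radial solutions
for Dirichlet problems with mean curvature operators in Minkowski
space}, J. Funct. Anal. {\bf 264} (2013), 270--287.

\bibitem{BLP}
H. Berestycki, P.L. Lions, L.A. Peletier, {\it An ODE approach to the
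existence of positive solutions for semilinear problems in $\R^N$},
Indiana Univ. Math. J. {\bf 30} (1981), 141--157.

\bibitem{BDD}
D. Bonheure, C. De Coster, A. Derlet, {\it Infinitely many radial
solutions of a mean curvature equation in Lorentz--Minkowski space},
Rend. Istit. Mat. Univ. Trieste {\bf 44} (2012), 259--284.

\bibitem{BIMM}
J. Byeon, N. Ikoma, A. Malchiodi, L. Mari, {\it Compactness via
monotonicity in nonsmooth critical point theory, with application to
Born--Infeld type equations}, arXiv:2406.14853.

\bibitem{C}
S. Coleman, {\it Fate of the false vacuum: semiclassical theory},
Phys. Rev. D {\bf 15} (1977), 2929--2936.

\bibitem{FLS}
B. Franchi, E. Lanconelli, J. Serrin, {\it Existence and uniqueness of
nonnegative solutions of quasilinear equations in $\R^n$}, Adv. Math.
{\bf 118} (1996), 177--243.

\bibitem{GST}
F. Gazzola, J. Serrin, M. Tang, {\it Existence of ground states and
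free boundary problems for quasilinear elliptic operators}, Adv.
Differential Equations {\bf 5} (2000), 1--30.

\bibitem{MP}
J. Mederski, A. Pomponio, {\it Born--Infeld problem with general
nonlinearity}, arXiv:2109.10155.

\end{thebibliography}
\end{document}
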